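# Re-entrant loss of quasiparticle memory in the strongly disordered XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spin-1/2 XXZ chain in random fields $-h\le B_i\le h$ for $J_\perp\ll h$. Exact diagonalization has suggested an ergodic phase in this regime near $J_z\sim h$, at half filling and in the middle of the spectrum. We derive the exact leading asymptotics of the weight that one-body operators lose under time averaging, which measures the failure of the quasiparticle picture. The result holds uniformly in $J_z$ and in the chain length, up to times of any fixed power of $h/J_\perp$. At infinite time it holds for chains of fixed length, and as a lower bound for all lengths. The loss is non-monotonic in $J_z$ and largest at half filling. Its maximum lies at $J_z\simeq2h/\ln(h/J_\perp)$, with a height of order $(J_\perp/h)^2\ln(h/J_\perp)$, far below the ergodic value.

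## I. Introduction

In the many-body localized (MBL) regime, eigenstates are labelled by local integrals of motion (liom), which resemble the quasiparticle occupations of a Fermi liquid. Numerical work shows that interaction does not degrade this picture monotonically: localization first weakens and then recovers as the interaction grows [1–3].

Sze, Ng and Law [4] examined this effect in the strong disorder limit of the open chain
$$
H=\sum_{i=1}^{N-1}\Big[J_\perp(S_i^xS_{i+1}^x+S_i^yS_{i+1}^y)+J_zS_i^zS_{i+1}^z\Big]+\sum_{i=1}^NB_iS_i^z ,\tag{1}
$$
with independent $B_i$ uniform on $[-h,h]$. For $N\le16$ they found that the level spacing ratio $\langle r\rangle$ rises towards its random matrix value near $J_z\sim h$, when the number $M$ of up spins is near $N/2$ and the energy is mid-spectrum. They attributed the rise to correlations between the liom and proposed a many-body ergodic phase. Its fate as $N\to\infty$ was left open.

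Existing rigorous results do not resolve this structure. Normal heat conduction has been excluded at strong disorder [5], and MBL has been proved for related chains assuming limited level attraction [6–8]. Closest to our work is the numerical study of fermionic non-Gaussianity in Ref. [9]. It found a mean decaying as $h^{-2}$ at $J_z=J_\perp$ and traced this to rare resonances with a Lorentzian profile. Two-site resonances were treated analytically in Ref. [10]. To our knowledge, no analytic law for the re-entrant dependence on $J_z$ has been derived. We prove one here, without assumptions on level statistics.

Our diagnostic comes from the one-particle density matrix $\rho_{ij}=\langle\psi|c_i^\dagger c_j|\psi\rangle$ of the Jordan–Wigner fermions, introduced as a probe of MBL in Ref. [2]. Fix a range $R\ge2$ and put
$$
F_i(\psi)=\rho_{ii}-\sum_{|j-i|\le R}|\rho_{ij}|^2\ \ge 0 .\tag{2}
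$$
For $R\ge N$, the sum $\sum_iF_i={\rm Tr}\,\rho(1-\rho)$ vanishes exactly on Slater determinants, and is one quarter of the non-Gaussianity of Ref. [9]. Eigenstate thermalization at infinite temperature and filling $\nu$ would give $F_i\to\nu(1-\nu)$.

The same quantity has a dynamical form, in the spirit of Mazur [11]. Let $\varrho$ be the product state with weights $\nu^M(1-\nu)^{N-M}$. Let $\bar O_{ij}$ be the average of $e^{iHu}c_i^\dagger c_je^{-iHu}$ over $0\le u\le T$. With $\mathbb E$ the disorder average, define
$$
\mathcal F_i(T)=\nu-\sum_{|j-i|\le R}\mathbb E\,{\rm Tr}\big[\varrho\,\bar O_{ij}^\dagger\bar O_{ij}\big].\tag{3}
$$
The spectrum in each sector is almost surely simple, because its discriminant is a nonzero polynomial in the fields. In the eigenbasis, the trace in (3) is
$$
\sum_{m,n}\varrho_n|\langle m|c_i^\dagger c_j|n\rangle|^2\,{\rm sinc}^2\big[(\lambda_m-\lambda_n)T/2\big].
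$$
Hence
$$
\mathcal F_i(T)\le\mathcal F_i(\infty)=\mathbb E\sum_n\varrho_nF_i(\psi_n).\tag{4}
$$

We measure energy in units of $h$ and write $t=J_\perp/2h$ and $U=J_z/h$. Then $H=D+tV$, where $D$ is diagonal and $V$ exchanges neighbouring spins with unit amplitude. Throughout, $t$ is sufficiently small, and constants in $O(\cdot)$ and $\lesssim$ never depend on $t$ or $U$.

## II. Results

### A. The classical limit and the smallest correlated cluster

At $J_\perp=0$ the eigenstates are spin configurations, so $F_i=0$. A resonance on one bond, or on two bonds sharing a site, still gives a Slater determinant. The first correlated states need two disjoint bonds, each holding one particle. We call the four configurations generated by these two exchanges a *square*. The square is *interacting* if its bonds are $(j,j+1)$ and $(j+2,j+3)$.

Up to a constant, the restriction of $H$ to an interacting square is the two-qubit Hamiltonian
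$$
H_\square=\tfrac x2Z_1+\tfrac y2Z_2+\tfrac U4Z_1Z_2+t(X_1+X_2),\tag{5}
$$
where $x=B_j-B_{j+1}+US^z_{j-1}$ and $y=B_{j+3}-B_{j+2}+US^z_{j+4}$. Other squares give (5) without the $Z_1Z_2$ term.

A state of the square with concurrence $C$ has $F_i=C^2/4$ on its four sites and $F_i=0$ elsewhere. Let $W(x,y)=\sum_{n=1}^4C_n^2$ be the sum over the eigenstates of (5), and define
$$
G(U,t)=\iint W(x,y)\,p(x)p(y)\,dx\,dy,\qquad p(x)=\tfrac12\big[\varphi(x-\tfrac U2)+\varphi(x+\tfrac U2)\big].\tag{6}
$$
Here $\varphi(x)=(2-|x|)_+/4$ is the density of $B_1-B_2$. Appendix A shows that $W$ is even in $x$ and in $y$. Thus $G$ is the disorder average of $W$ for each choice of the two outer spins.

### B. $J_\perp\ne0$: the re-entrant law

Interacting squares account for the whole loss through order $t^2$.

**Theorem 1.** *Let $5\le i\le N-4$ and let $U$ be any real number.*

*(a) For every $K\ge4$, every $N$ and $t^{-4}\le T\le t^{-K}$,*
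$$
\big|\mathcal F_i(T)-\nu^2(1-\nu)^2G\big|\le C_{K,R}\,t^{2.04}.
$$

*(b) For every $N$, $\ \mathcal F_i(\infty)\ge\nu^2(1-\nu)^2G-C_R\,t^{2.04}$.*

*(c) At fixed $N$, $\ |\mathcal F_i(\infty)-\nu^2(1-\nu)^2G|\le C_N\,t^{2.04}$. The same holds for the average of $F_i$ over the eigenstates of one sector $M$, with $\nu^2(1-\nu)^2$ replaced by $\binom{N-4}{M-2}/\binom NM$.*

**Theorem 2.** *We have $G(0,t)=0$ and, uniformly in $U$,*
$$
G=8\pi t^2\Big[\Big(1-\frac{\min(|U|,2)}4\Big)^2\ln\Big(1+\frac{\min(|U|,1)}t\Big)+O(1)\Big].\tag{7}
$$
*There is a constant $c_0$ such that, as $U\to0$ and $|U|/t\to\infty$,*
$$
G=8\pi t^2\big[(1-|U|/4)^2\ln(|U|/t)+c_0+o(1)\big].\tag{8}
$$

In the original units, for fixed $0<\nu<1$ and in the settings (a) and (c), the two theorems give
$$
\boxed{\ \mathcal F_i=2\pi\nu^2(1-\nu)^2\frac{J_\perp^2}{h^2}\Big[\Big(1-\frac{\min(|J_z|,2h)}{4h}\Big)^2\ln\Big(1+\frac{\min(|J_z|,h)}{J_\perp}\Big)+O(1)\Big].\ }\tag{9}
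$$

**Corollary.** *In these settings, every maximizer of $\mathcal F_i$ over $J_z$ satisfies*
$$
|J_z^*|=(2+o(1))\,\frac h{\ln(h/J_\perp)}\qquad(J_\perp/h\to0).\tag{10}
$$
*The maximum equals $(2\pi+o(1))\,\nu^2(1-\nu)^2(J_\perp/h)^2\ln(h/J_\perp)$. The ratio of $\mathcal F_i$ to this maximum tends to $0$ for $|J_z|\lesssim J_\perp$, to $9/16$ at $|J_z|=h$, and to $1/4$ for $|J_z|\ge2h$.*

### C. Is the peak a many-body ergodic phase?

The filling factors in Theorem 1 are largest at half filling, where Ref. [4] found the strongest signal. The preference for the middle of the spectrum can also be derived.

**Theorem 3.** *Fix $N$, $\beta$, $\alpha$ and $5\le i\le N-4$, and weight the eigenstates by the normalized Gibbs factor $e^{-\beta H+\alpha M}$. As $U\to0$ and $|U|/t\to\infty$, a range that contains the peak, the average of $F_i$ is*
$$
(8\pi+o(1))\,\chi^2\,t^2\ln(|U|/t),\qquad\chi=\tfrac12\int_{-1}^1f(1-f)\,dB,\qquad f=\frac1{1+e^{\beta B-\alpha}}.
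$$

The limiting filling is $\nu=\frac12\int_{-1}^1 f\,dB$, so $\chi=\nu(1-\nu)-{\rm Var}f$. At a given filling, $\chi$ is therefore largest exactly at $\beta=0$.

The non-monotonic behaviour is not a finite-size effect, since Theorem 1(a) is uniform in $N$. By Theorem 1(b), the exact eigenstates of arbitrarily long chains lose at least this much one-body weight. However, the peak height tends to zero with $J_\perp/h$, while an ergodic phase would give $\nu(1-\nu)$. An ergodic phase at any value of $J_z/h$ would have to relax more slowly than every power of $h/J_\perp$.

## III. Discussion

The two factors in (9) have simple origins. A pair of exchanges can occur in either order, and at resonance the two amplitudes cancel unless the bonds interact. The interaction spoils this cancellation for intermediate detunings between $J_\perp$ and $J_z$. Integrating the energy denominator over that range gives the logarithm, as in Anderson's locator expansion [12]. The prefactor is $[\varphi(0)+\varphi(U)]^2$. It decreases because $J_z$ detunes the bonds whose neighbouring spins are unfavourably aligned. The competition between the two factors produces the maximum.

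This supports the liom-correlation mechanism proposed in Ref. [4], but for our diagnostic the peak is not tied to a fixed ratio $J_z/h$. The drift (10) is very slow. At $J_\perp=h/4$, the value used in Ref. [4], the product $(1-J_z/4h)^2\ln(J_z/J_\perp)$ peaks close to $J_z=h$. This comparison is only indicative, since the $O(1)$ term is not small there.

We have not computed $\langle r\rangle$. Nor have we proved an upper bound on $\mathcal F_i(\infty)$ as $N\to\infty$ at fixed $J_\perp$. Such a bound would establish non-ergodicity of the infinite chain, which remains open.

## Appendix A: The two-qubit integral (Theorem 2)

**An exact formula.** Put $s=(x+y)/2$ and $d=(x-y)/2$. In the Bell basis, $H_\square$ is tridiagonal, with diagonal $\frac U4(1,1,-1,-1)$ and off-diagonal entries $s,2t,d$. Its characteristic polynomial is
$$
P(\lambda)=(a^2-s^2)(b^2-d^2)-4t^2ab,\qquad a=\lambda-\tfrac U4,\quad b=\lambda+\tfrac U4 .
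$$

A real eigenvector has $C_n=|\langle n|Y_1Y_2|n\rangle|$. The trace ${\rm Tr}(Y_1Y_2H_\square^k)$ vanishes for $k\le2$ and equals $-2Ut^2$ for $k=3$. Therefore ${\rm Tr}[Y_1Y_2(\lambda-H_\square)^{-1}]=-2Ut^2/P(\lambda)$. Taking residues,
$$
C_n=\frac{2|U|t^2}{|P'(\lambda_n)|}=\frac{2|U|t^2}{\prod_{m\ne n}|\lambda_n-\lambda_m|}.\tag{A1}
$$
In particular $G(0,t)=0$. Changing the sign of $x$, $y$ or $U$ reflects the spectrum, so $W$ is even in each. It is also symmetric in $x$ and $y$.

**Three regions.** Take $U>0$ and the quadrant $|d|<s$. Put $z=s-U/2$ and fix a large number $\kappa$. We distinguish:

- the *centre*, $|z|\le\kappa t$ and $|d|\le\kappa t/2$;
- the *ridge*, $|z|>\kappa t$ and $|d|\le|z|/2$;
- the *remainder*.

The levels at $t=0$ are $e_{1,2}=U/4\pm s$ and $e_{3,4}=-U/4\pm d$. We use the following bound [13]: a coupling of norm $v$ between Hermitian blocks whose spectra are a distance $r$ apart moves the ordered eigenvalues by at most $v^2/r$.

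*Remainder.* By symmetry assume $r:=|x-U/2|\ge|\zeta|$, where $\zeta=y-U/2$. Then $\kappa t/2\le r=|z|+|d|\le3|d|$. The levels in the blocks $Z_1=\pm1$ are $\{e_1,e_3\}$ and $\{e_2,e_4\}$, and
$$
|e_2-e_3|=r,\qquad|e_3-e_4|\ge2r/3,\qquad e_1-e_4\gtrsim r+U,\qquad e_1-e_2\gtrsim r+U.
$$
The gaps inside the blocks are $\sqrt{(y\pm U/2)^2+4t^2}+O(t^2/r)$. Both are $\gtrsim|\zeta|+t$, and the one with the plus sign is also $\gtrsim U$. Every level thus has $|P'|\gtrsim Ur(|\zeta|+t)$. By (A1), $W\lesssim t^4r^{-2}(|\zeta|+t)^{-2}$, which integrates to $O(t^2/\kappa)$.

*Ridge, levels near $e_1,e_2$.* These lie at distance $\gtrsim|z|$ from the other pair, and their mutual gap is $2s+O(t^2/|z|)$. Hence $C_n^2\lesssim\min(1,U^2t^4/s^2z^4)$.

The part $s\ge U/4$ integrates to $O(t^2/\kappa^2)$. For $s<U/4$ we have $|z|\asymp U$, $U\ge2\kappa t$ and $|d|<s$. This part gives $O\big((t^2/U)^2\ln(U/t)\big)=O(t^2/\kappa)$.

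*Ridge, levels near $e_3,e_4$.* The equation $P=0$ reads $b^2-d^2=b\,\Sigma(b)$, with $\Sigma=4t^2a/(a^2-s^2)$. For $|b|\le3|z|/4$,
$$
\Sigma(b)=\Sigma_0+O(|b|t^2/z^2),\qquad\Sigma_0=\frac{2t^2U}{z(z+U)},\qquad|\Sigma_0|\le\frac{4t^2}{|z|}.
$$
For $d\ne0$ this range contains one root of each sign. Each solves $(1+O(t^2/z^2))b^2-\Sigma_0b-d^2=0$, so their distance is $\sqrt{\Sigma_0^2+4d^2}\,(1+O(t^2/z^2))$. Their distances to the other two levels are $|z|$ and $z+U$, up to factors $1+O((|d|+t)/|z|)$. By (A1), this pair contributes to $W$ the amount
$$
\frac{2\Sigma_0^2}{\Sigma_0^2+4d^2}\Big[1+O\Big(\frac{|d|+t}{|z|}\Big)\Big].
$$

Integrating the Lorentzian over all $d$ gives $\pi|\Sigma_0|$. At fixed $z$ there are three errors:

- The bracket costs $O(t^3/z^2)$.
- Replacing $p(x)p(y)$ by $p(s)^2$ costs $O(t^4z^{-2}\ln(|z|/t))$.
- Extending the range of $d$ costs $O\big(\min[|\Sigma_0|,\Sigma_0^2/\min(|z|,s)]\big)$.

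Each integrates to $O(t^2\kappa^{-1/2})$; the last is split at $s=U/4$ as before. With four quadrants and $dx\,dy=2\,ds\,dd$, we obtain
$$
G=4\iint_{\rm centre}W\,p(x)p(y)\,dx\,dy+16\pi t^2I+O(t^2\kappa^{-1/2}),\qquad I=\int_{s>0,\ |z|>\kappa t}\frac{U\,p(s)^2\,ds}{|z|(z+U)}.\tag{A2}
$$

**Evaluation.** The centre contributes $O(\kappa^2t^2)$, and $p(U/2)=\frac12(1-\min(U,2)/4)$. If $U\le4\kappa t$, then $I=O(1)$. If $4\kappa t\le U\le1$, direct integration and the Lipschitz property of $p$ give
$$
I=p(U/2)^2\Big[2\ln\frac U{\kappa t}+\ln\Big(1-\frac{\kappa^2t^2}{U^2}\Big)\Big]+O\big(U\ln(2/U)\big).
$$
If $U\ge1$, then $p(s)$ is supported in $|z|\le2$ and $U/(z+U)=1+O(|z|)$. In that case $I=2p(U/2)^2\ln(1/t)+O(1)$. Fixing $\kappa$ proves (7).

Now let $U\to0$ and $U/t\to\infty$. In the centre the level $e_1$ decouples. In the variables $z/t$ and $d/t$, $W$ converges pointwise to its value for the remaining tridiagonal $3\times3$ matrix, while $p\to1/2$. By bounded convergence, the centre term divided by $t^2$ has a limit for each $\kappa$. Hence the upper and lower limits of $G/t^2-8\pi(1-U/4)^2\ln(U/t)$ differ by $O(\kappa^{-1/2})$. Letting $\kappa\to\infty$ proves (8). ∎

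## Appendix B: Chains of fixed length

Here constants may depend on $N$, and we work in one sector. Configurations $\sigma,\tau$ are vectors of zeros and ones, with energies $E_\sigma=\langle\sigma|D|\sigma\rangle$. Two configurations are *neighbours* if one exchange connects them.

Let $(\lambda_\sigma,\psi_\sigma)$ be the eigenpair of $H$ whose rank in the spectrum equals the rank of $E_\sigma$. Weyl's inequality gives $|\lambda_\sigma-E_\sigma|\le Nt$. We label the eigenvectors $\psi_\sigma^S$ of the restriction $H_S$ to any set $S$ in the same way.

**Proposition.** *Let $w(B)$ be bounded and Lipschitz. Then*
$$
\mathbb E[wF_i(\psi_\sigma)]=\sum_{Q\ni\sigma}\mathbb E[wF_i(\psi^Q_\sigma)]+O(t^{2.04}),\tag{B1}
$$
*where $Q$ runs over interacting squares. Moreover, the probability that another eigenvalue lies within $t^{2.5}$ of $\lambda_\sigma$ is $O(t^{2.04})$.*

Summing (B1) over $\sigma$ proves Theorem 1(c). Indeed, site $i$ lies in four positions of an interacting square. Each position contributes $G/4$, multiplied by the probability of a specified four-site pattern with two particles.

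### 1. Two lemmas

Both lemmas also apply to restrictions of $H$.

**Lemma 1.** *Let $\sigma\in S$, and suppose $|E_\tau-E_\sigma|\ge m$ for all $\tau\notin S$, with $m/t$ large. For $|\lambda-E_\sigma|\le m/2$ put*
$$
H_{\rm eff}(\lambda)=H_S-t^2V_{SS^c}(H_{S^c}-\lambda)^{-1}V_{S^cS}=H_S+O(t^2/m).
$$
*Suppose $\tau\in S$, $|E_\tau-E_\sigma|\le m/4$, and $E_\tau$ is the $k$th lowest energy in $S$. Then $\lambda_\tau$ is the $k$th eigenvalue of $H_{\rm eff}(\lambda_\tau)$, and $\psi_\tau$ is within $O(t/m)$ of the corresponding eigenvector. All remaining eigenvalues of $H$ are at least $m/8$ from $\lambda_\sigma$.*

*Proof.* The number of negative eigenvalues of $H-\lambda$ is that of $H_{S^c}-\lambda$ plus that of its Schur complement $H_{\rm eff}(\lambda)-\lambda$. By Weyl's inequality, the first number counts the $\tau'\notin S$ with $E_{\tau'}<E_\sigma$. This fixes $k$. The eigenvalue equation gives $\psi_{S^c}=-t(H_{S^c}-\lambda)^{-1}V_{S^cS}\psi_S$. The last claim is again Weyl's inequality. ∎

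We next use the identity ${\rm Tr}\,\rho(1-\rho)=\|\sum_jc_j\psi\otimes c_j^\dagger\psi\|^2$, the number-conserving form of Bravyi's criterion [14]. Its square root is Lipschitz in $\psi$, and $F_i=(\rho-\rho^2)_{ii}+\sum_{|j-i|>R}|\rho_{ij}|^2$. This gives the following test.

> (∗) If $\psi$ is within $\epsilon$ of a Slater determinant, and $\rho_{jk}=O(\epsilon)$ whenever $|j-k|\ge3$, then $F_i(\psi)=O(\epsilon^2)$.

Let $m_1\le m_2$ be the two smallest values of $\min(1,|E_\tau-E_\sigma|)$ over $\tau\ne\sigma$, attained at $\tau_1,\tau_2$. Let $m_3$ be the smallest value over configurations outside the affine plane through $\sigma,\tau_1,\tau_2$. A value that does not exist is set to $1$.

The difference $E_\tau-E_\sigma$ is $(\tau-\sigma)\cdot B$ plus a constant. No three vertices of a cube are collinear, and linearly independent integer forms in $B$ have a bounded joint density. A union bound therefore gives, for $k\le3$,
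$$
\mathbb P(m_1\le a_1,\dots,m_k\le a_k)\lesssim a_1\cdots a_k .\tag{B2}
$$
Summing over dyadic ranges yields $\mathbb P(m_1m_2\le a)\lesssim a\ln(1/a)$ for $a\le1/2$.

**Lemma 2.** *If $q=t^2/(m_1m_2)$ is small, then $F_i(\psi_\sigma)\lesssim q^2$, and $\lambda_\sigma$ is at least $t^2$ from every other eigenvalue.*

*Proof.* Since $m_2\ge t/\sqrt q$, Lemma 1 applies to $S=\{\sigma,\tau_1\}$ with $m=m_2$. Let $C_1$ be a large constant.

Suppose first that $\tau_1$ is a neighbour of $\sigma$ and $m_1\le C_1t$. Then $\psi_\sigma$ is within $O(t/m_2)=O(q)$ of a one-bond superposition, so (∗) applies. The off-diagonal element $t+O(t^2/m_2)$ makes the gap at least $t$.

In all other cases we have the following bounds.

- If $\tau_1$ is a neighbour, the eigenvalue equation gives $|\psi_\sigma(\tau_1)|\lesssim t/m_1$.
- If it is not, $H_{\rm eff}$ is diagonal up to $O(qm_1)$, so $|\psi_\sigma(\tau_1)|\lesssim q$.
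- Configurations outside $S$ have amplitude $O(t/m_2)$.
- Substituting these bounds into the eigenvalue equation, every non-neighbour $\tau\ne\sigma$ has amplitude $O(q)$.

In these cases the gap is at least $\min(m_1/2,m_2/8)\ge t^2$.

For each neighbour $\tau$, let $z_\tau=\psi_\sigma(\tau)/\psi_\sigma(\sigma)$ and let $X_\tau$ be the hop from $\sigma$ to $\tau$. The $X_\tau$ are commuting one-body operators with $X_\tau^2=0$, so $\prod_\tau(1+z_\tau X_\tau)|\sigma\rangle$ is a Slater determinant [15]. A product of two distinct $z_\tau$ is $O(q)$. After normalization, this determinant is therefore within $O(q)$ of $\psi_\sigma$.

Finally, $\sigma$ and its neighbours are at most two exchanges apart from each other. Hence $\rho_{jk}=O(q)$ for $|j-k|\ge3$, and (∗) applies. ∎

### 2. Proof of the Proposition

Put $\Lambda=t^{0.9}$. For each $\tau\ne\sigma$, choose a site $j$ where the two differ and let $\delta=E_\tau-E_\sigma$. Define $B^\circ$ by replacing $B_j$ with the value that makes $\delta=0$. Let $\mu$ be the minimum of $1$ and the numbers $|E_{\tau'}-E_\sigma|$ at $B^\circ$, over $\tau'\ne\sigma,\tau$.

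Both $B^\circ$ and $\mu$ depend only on the other fields, and $\mathbb P(\mu\le a)\lesssim a$. Consequently
$$
\mathbb E[\mu^{-1};\mu>\Lambda]\lesssim\ln(1/t),\qquad\mathbb E[\mu^{-k};\mu>\Lambda]\lesssim\Lambda^{1-k}\quad(k=2,3).\tag{B3}
$$

Define the events
$$
A_\tau=\{\mu>\Lambda,\ |\delta|\le t^{1.95}/\mu\}.
$$
Passing from $B^\circ$ to $B$ changes each energy difference by at most $|\delta|$. On $A_\tau$ we have $|\delta|\le t^{1.05}\ll\mu$, so $\tau=\tau_1$. The events are thus disjoint, and $\mathbb P(A_\tau)\lesssim t^{1.95}\ln(1/t)$. Outside their union, either $m_1m_2\ge t^{1.95}/2$ or $m_2\le2\Lambda$. We treat the three cases in turn.

**(i) No resonance: outside all $A_\tau$, with $m_1m_2\ge t^{1.95}/2$.** Lemma 2 applies to $H$ and to each $H_Q$. By (B2), both sides of (B1) receive at most
$$
C\,\mathbb E[q^2;\,m_1m_2\ge t^{1.95}/2]\lesssim t^{2.05}\ln(1/t).
$$
The gap is at least $t^2$.

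**(ii) One resonance: the event $A_\tau$.** Apply Lemma 1 with $S=\{\sigma,\tau\}$ and $m=\mu/2$.

If $\tau$ is a neighbour of $\sigma$, (∗) gives $F_i\lesssim(t/\mu)^2\le t^{0.2}$, and the gap is at least $t$. The same bound on $F_i$ holds for $\psi^Q_\sigma$ unless $\sigma$ and $\tau$ are opposite corners of $Q$. These terms contribute $O(t^{2.15}\ln(1/t))$.

Now suppose $\tau$ is not a neighbour. For $\lambda=\lambda_\sigma,\lambda_\tau$ we have $|\lambda-E_\sigma|\lesssim t^{1.95}/\mu$. Evaluating the resolvent at $B^\circ$ and $\lambda=E_\sigma$ gives
$$
H_{\rm eff}(\lambda)-E_\sigma=\begin{pmatrix}\Sigma_\sigma&g\\g&\delta+\Sigma_\tau\end{pmatrix}+O(\epsilon),\qquad\epsilon=t^{3.95}/\mu^3 .
$$
The quantities $\Sigma_\sigma,\Sigma_\tau,g$ are $O(t^2/\mu)$ and do not depend on $B_j$. Furthermore
$$
g=g_2+O(t^3/\mu^2),\qquad g_2=-t^2\sum_{\tau'}\frac1{E_{\tau'}-E_\sigma}\Big|_{B^\circ},
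$$
where the sum runs over the common neighbours of $\sigma$ and $\tau$.

Put $\delta_0=\Sigma_\sigma-\Sigma_\tau$. Either eigenvector of the displayed matrix has
$$
F_i=\iota\,\frac{g^2}{(\delta-\delta_0)^2+4g^2}.\tag{B4}
$$
Here $\iota=1$ if $\sigma$ and $\tau$ differ at $i$ and are not related by moving one particle a distance at most $R$. Otherwise $\iota=0$. The true $F_i(\psi_\sigma)$ differs from (B4) by $O\big(t/\mu+\min(1,\epsilon/|\delta-\delta_0|)\big)$.

We integrate over $B_j$ with the other fields fixed. The integral of (B4) over all $\delta$ is $\iota\pi|g|/2$. The errors are:

- $O(t^{2.05}/\mu)$ from the Lorentzian tails and the variation of $w$;
- $O(t^{2.95}/\mu^2)$ from the eigenvector and from replacing $g$ by $g_2$.

The integration window meets an endpoint of $[-1,1]$ only if $B_j^\circ$ is within $t^{1.05}$ of that endpoint. Since $B_j^\circ$ is a nonconstant integer form in the other fields plus a constant, this case contributes $O(t^{2.1})$. By (B3),
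$$
\mathbb E[wF_i(\psi_\sigma);A_\tau]=\frac\pi4\,\iota\,\mathbb E\big[w(B^\circ)|g_2|;\ \mu>\Lambda,\ |B_j^\circ|\le1\big]+O\big(t^{2.05}\ln(1/t)\big).\tag{B5}
$$

The product $\iota g_2$ vanishes unless $\sigma$ and $\tau$ are opposite corners of an interacting square. There are three other possibilities:

- If they are more than two exchanges apart, the sum defining $g_2$ is empty.
- If the two bonds share a site, then $\iota=0$ because $R\ge2$.
- If the square is not interacting, the two denominators are opposite at $\delta=0$ and cancel.

When $\sigma$ and $\tau$ are opposite corners of an interacting square $Q$, the same calculation applies to $H_Q$. It has the same $g_2$, and its different $\delta_0$ drops out of the integral. So $\psi^Q_\sigma$ also satisfies (B5), and the two sides of (B1) agree on $A_\tau$ within the stated error.

Finally, $|\lambda_\sigma-\lambda_\tau|\ge|\delta-\delta_0|-O(\epsilon)$. By (B3), the probability that $A_\tau$ occurs with a gap below $t^{2.5}$ is $O(t^{2.5}+t^{2.15})$.

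**(iii) Two resonances: the remaining event, on which $m_2\le2\Lambda$.** This event has probability $O(t^{1.8})$. By (B2) we may assume $m_3\ge t^{0.3}$ and $m_1\ge t^{1.4}$, at a cost $O(t^{2.1})$.

Let $S$ contain all configurations in the plane through $\sigma,\tau_1,\tau_2$. We claim that, apart from probability $O(t^{2.2}\ln(1/t))$, the level of $H_S$ labelled by $\sigma$ is at least $t^{1.4}$ from its other levels. The number of possible planes is bounded, so we may fix $S$. There are three types.

*Exchanges within $S$ occur on at most one bond.* Then $H_S$ is a direct sum of blocks of size one or two, and a block of size two has gap at least $2t$.

Take configurations $\tau,\tau'$ in different blocks. Use $(\tau'-\tau)\cdot B$ as one coordinate. As the other, use the field difference on the bond, or any independent difference in $S$ if there is no exchange. Both coordinates are confined to intervals of length $O(\Lambda)$. Varying the first shifts one block rigidly relative to the other. A gap below $t^{1.4}$ thus has probability $O(t^{1.4}\Lambda)$.

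*Exchanges occur on two bonds sharing a site.* The plane is spanned by these exchanges, so $S$ describes one particle or one hole on three sites.

For a tridiagonal matrix, the product of the first and last components of a normalized eigenvector equals the product of the off-diagonal entries divided by $P'(\lambda)$. Hence $|P'|\ge2t^2$. All gaps are $O(\Lambda)$, so each is $\gtrsim t^2/\Lambda=t^{1.1}$.

*Exchanges occur on two disjoint bonds.* Then $S$ is a square. In this paragraph $U$ denotes its $Z_1Z_2$ coupling, which is zero if it is not interacting. Formula (A1) with $C_n\le1$, and the tridiagonal identity, give
$$
|P'|\ge\max\big(2|U|t^2,\ t|x^2-y^2|\big).
$$
Two gaps from the level $\sigma$ are $O(\Lambda)$, and the third is $O(\Lambda+|U|)$. If $|U|\ge\Lambda$, the smallest is therefore $\gtrsim t^{1.1}$. If $|U|<\Lambda$, a gap below $t^{1.4}$ requires $x,y=O(\Lambda)$ and $|x^2-y^2|\lesssim t^{2.2}$. This has probability $O(t^{2.2}\ln(1/t))$, which proves the claim.

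Lemma 1 with $m=t^{0.3}$ gives $H_{\rm eff}=H_S+O(t^{1.7})$. Thus $\psi_\sigma$ is within $O(t^{0.3})$ of $\psi^S_\sigma$, and its gap is at least $t^{1.4}/2$. In the list above, $F_i(\psi^S_\sigma)=0$ unless $S$ is an interacting square.

Any square $Q\ne S$ shares at most two configurations with $S$. Lemma 2 applies to $H_Q$ with $q\le t^2/(m_1m_3)\le t^{0.3}$. The integrands in (B1) therefore differ by $O(t^{0.3})$ on an event of probability $O(t^{1.8})$.

Adding (i)–(iii) proves the Proposition. ∎

## Appendix C: Chains of arbitrary length

We prove Theorem 1(a); part (b) then follows from (4). The idea is to enclose site $i$ between nonresonant segments, as in Refs. [5,16]. We give the finite-order argument because we need uniformity in $U$.

Take an integer $k\ge2K+6$ and put $\ell=10k+10$. Call an interval $I$ of $\ell$ sites a *wall* if $|E_\tau-E_{\tau'}|\ge t^{1/2}$ for all distinct configurations that agree outside $I$. This condition depends only on the fields in $I$ and fails with probability $O(t^{1/2})$.

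Let $I$ be a wall and let $V_I$ contain the exchanges inside it. We construct an anti-Hermitian operator $A=\sum_{r=1}^kt^rA_r$. The coefficient of $t^r$ in $e^A(D+tV_I)e^{-A}$ is $[A_r,D]+Y_r$. Here $Y_1=V_I$, and $Y_r$ is a combination of nested commutators of $A_1,\dots,A_{r-1}$ with $V_I$ or with $[A_s,D]$, $s<r$. Choose $A_r$ with zero diagonal and
$$
\langle\tau|A_r|\tau'\rangle=\frac{\langle\tau|Y_r|\tau'\rangle}{E_\tau-E_{\tau'}}\qquad(\tau\ne\tau').
$$
Then $[A_r,D]={\rm diag}(Y_r)-Y_r$, so the coefficient of $t^r$ is diagonal.

The division enlarges a support by at most one site on each side and costs a factor $O(t^{-1/2})$. By induction:

- $A_r$ and $Y_r$ act on $I$ and its two adjacent sites, and flip only spins in $I$;
- $Y_r$ is a sum of terms of diameter at most $3r-2$, with norm $O(t^{-(r-1)/2})$;
- $A_r$ is a sum of terms of diameter at most $3r$, with norm $O(t^{-r/2})$.

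These bounds are uniform in $U$, since $D$ enters the commutators only through $[A_r,D]$.

Expanding to order $k$ gives $e^AHe^{-A}=H'+O(t^{k/2})$, where every term of $H'$ has diameter at most $3k+1$. Its off-diagonal terms come from exchanges not contained in $I$ and stay within distance $3k$ of those bonds. All terms are therefore diagonal on a central stretch of $I$ that is longer than their diameter.

Now take six disjoint intervals on each side of $[i-R-1,i+R+1]$, inside the window $[i-n,i+n]$ with $n=R+6\ell+4$. With probability $1-O(t^3)$, each side contains a wall. If the chain ends inside the window, no wall is needed on that side.

Apply the transformation at both walls. It commutes with $O=c_i^\dagger c_j$ for $|j-i|\le R$. Let $H''$ collect the terms of $H'$ that meet the region between the two central stretches. Every other term commutes with $O$. It also commutes with $H''$, since the two overlap only on sites where both are diagonal. Hence
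$$
e^{iHu}Oe^{-iHu}=e^{-A}e^{iH''u}Oe^{-iH''u}e^{A}+O(|u|\,t^{k/2}).
$$

The chain restricted to the window has the same $A$ and $H''$, and $\varrho$ is a product state. For $T\le t^{-K}$, the values of $\mathcal F_i(T)$ for the chain and for the window thus differ by $O(t^3)$.

The window has at most $2n+1$ sites, so Theorem 1(c) applies to it. For $T\ge t^{-4}$, the sinc formula and the gap estimate of the Proposition give, in the window,
$$
0\le\mathcal F_i(\infty)-\mathcal F_i(T)\lesssim t^{2.04}+(t^{2.5}T)^{-2}\lesssim t^{2.04}.
$$
This proves Theorem 1(a). ∎

## Appendix D: Position of the peak and dependence on temperature

**Proof of the Corollary.** Put $L=\ln(1/t)$ and $v=|U|L$. By (7), $G/8\pi t^2$ is at most:

- $L-\ln L+\ln v_0+O(1)$ for $v\le v_0$, for any fixed $v_0>0$;
- $L-\ln L+\ln v-v/8+O(1)$ for $1\le v\le L$;
- $9L/16+O(1)$ for $|U|\ge1$.

For $v$ in a compact subset of $(0,\infty)$, (8) gives uniformly
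$$
G/8\pi t^2=L-\ln L+c_0+\ln v-v/2+o(1).
$$
The error in Theorem 1 is $o(t^2)$. Maximizers therefore stay in a compact range of $v$ and converge to $v=2$, the maximizer of $\ln v-v/2$. This is (10). The remaining claims follow from (7). ∎

**Proof of Theorem 3.** Replacing $\lambda_\sigma$ by $E_\sigma$ changes the Gibbs weights by a relative $O(t)$. The resulting weights are Lipschitz in $B$, so (B1) applies. Setting $U=0$ in them costs a relative $O(|U|)$ and makes the sites independent, with occupation probabilities $f(B_j)$.

The estimates leading to (A2) also hold with $p$ replaced by $1$. They give $\iint W=32\pi t^2\ln(|U|/t)+O(t^2)$. Outside the box $|x|,|y|\le3|U|$ the integral is $O(t^2)$, because the ridge there has $z>|U|$.

Inside the box, the two fields on each bond differ by $O(|U|)$. At fixed $x$, the weight of either state of the first bond integrates to $\frac14\int_{-1}^1f(1-f)\,dB+O(|U|)=\chi/2+O(|U|)$. The same holds for the second bond. The four positions of the square each contribute $W/4$, so the total is
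$$
(\chi/2)^2\cdot32\pi t^2\ln(|U|/t)\,(1+o(1)).\qquad∎
$$
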